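\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate,a4wide,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Conf}{\mathsf{Conf}}
\newcommand{\Cell}{\mathsf{Cell}}
\newcommand{\Perm}{\mathsf{Perm}}
\newcommand{\HR}{\mathcal{R}}
\newcommand{\SR}{\mathcal{I}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\ssm}{\smallsetminus}
\newcommand{\defn}[1]{\textsl{#1}}
\DeclareMathOperator{\rk}{rk}
\renewcommand{\thepart}{\Roman{part}}

\title{Cohomology rings of disks in a strip}
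\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the integral cohomology ring of the configuration space of $n$ labeled disks of unit diameter in an infinite strip of width $w$, for all $n$ and $w$. The additive structure is due to Alpert and Manin, whose description of the cup product was partial.

The first part lifts a geometric diagonal of the permutahedron to a cellular model of this space. We single out cocycles, indexed by heaps of vertical towers, whose products only involve the flats of two generically translated braid arrangements. This gives a cancellation-free multiplication rule governed by partition forests.

The second part shows that these cocycles span the cohomology, and gives a complete set of relations between them together with a straightening law.

The third part finds exactly the degrees in which the ring needs generators. It also exhibits a non-trivial Massey product, showing that the space is not formal as soon as $w \ge 3$ and $n \ge w+3$.
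\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

This article studies the \emph{cup product} on the \emph{configuration space} $\Conf(n,w)$ of $n$ labeled disjoint open disks of unit diameter in the strip $\R \times [0,w]$. As the integer $w$ grows from $1$ to $n$, the homotopy type of this space changes from a set of $n!$ points to the configuration space of $n$ points in the plane, whose cohomology ring was computed by V.~Arnold~\cite{Arnold}. It is one of the few systems of hard disks whose topology is accessible for any number of disks, and it models motion planning in a corridor.

The additive structure is well understood. H.~Alpert, M.~Kahle and R.~MacPherson~\cite{AKM} gave a cellular model of $\Conf(n,w)$ and found the growth rate of its Betti numbers. H.~Alpert and F.~Manin~\cite{AM} then proved that its homology and cohomology are free, and constructed bases. Much less is known about the multiplication. In~\cite[Sect.~6]{AM}, several products are computed by intersecting dual cycles, others are shown to vanish, and ranges of degrees with and without indecomposable classes are identified. Further products were computed by N.~Wawrykow~\cite{Wawrykow} in order to obtain the topological complexity. To our knowledge, the problem of describing the whole ring has remained open. We solve it here for all $n$ and $w$.

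Two neighboring results should be mentioned. First, $\Conf(n,w)$ has the homotopy type of the complement of a real subspace arrangement. However, this arrangement has nested intersections whose dimensions differ by one, so the description of the integral ring by M.~de Longueville and C.~Schultz~\cite{dLS} does not apply. Second, forgetting the vertical coordinates leads to the \emph{no-$k$-equal spaces} of the line. Their cohomology rings were presented by Y.~Baryshnikov~\cite{Baryshnikov}, see also~\cite{DT}, and his relations are the prototype of ours. More recently, T.~Panov and V.~Tril~\cite{PT} expressed the product on complements of diagonal arrangements through the Saneblidze--Umble diagonal of the permutahedron.

Our approach comes from the work of B.~Delcroix-Oger, G.~Laplante-Anfossi, V.~Pilaud and K.~Stoeckl~\cite{DLPS}. They study a geometric diagonal of the permutahedron through its dual, the union of two generically translated braid arrangements. The faces of this union depend on the translation in a delicate way. Its \emph{flats} do not, and are indexed by \emph{partition forests}. The cells of the model of~\cite{AKM} are faces of a permutahedron, so a geometric diagonal computes its cup product. We look for cocycles which, inside each cell, cannot distinguish the regions of a flat. Their products are then read off the partition forests, and it turns out that there are enough of them to span the cohomology.

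\subsection*{Part~\ref{part:heaps}. Heaps and the diagonal}

The cells of the model are sequences of \emph{towers}, that is, of vertical stacks of at most $w$ disks. Two towers can \emph{pass} each other when they have at most $w$ disks in total. A \emph{heap} is a sequence of towers up to exchanging neighbors which can pass each other (Definition~\ref{def:heap}), and its \emph{shape} is the underlying set partition. A heap $H$ and an orientation $o$ of its cells define a cochain $o\,[H]$. The basic cocycles of~\cite{AM} are cut out by conditions of the same kind.

\begin{theorem*}[Theorem~\ref{thm:product}]
The cochains $o\,[H]$ are cocycles. For heaps $H, H'$ of shapes $\pi, \rho$, we have
\[
o\,[H] \smile o'\,[H'] = \sum_K (o \wedge o')\,[K],
\]
where $K$ ranges over the heaps of shape $\pi \vee \rho$ which restrict to $H$ and $H'$. This product vanishes unless $(\pi,\rho)$ is a partition forest.
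\end{theorem*}

These cochains thus span an explicit graded commutative ring, the \emph{heap ring} $\HR(n,w)$.

\subsection*{Part~\ref{part:presentation}. A presentation of the cohomology ring}

The relations are indexed by \emph{stars}, consisting of a tower and a set of other towers, any one of which can pass it, but no two at the same time (Definition~\ref{def:star}). Our main result is the following.

\begin{theorem*}[Theorem~\ref{thm:main}]
For all $n, w \ge 1$, the star relations span an ideal $\SR(n,w)$ of $\HR(n,w)$, and there is an isomorphism of graded rings
\[
H^*(\Conf(n,w);\Z) \cong \HR(n,w)/\SR(n,w).
\]
\end{theorem*}

The proof rewrites any element of $\HR(n,w)$ in an explicit basis, and thus computes all structure constants.

\subsection*{Part~\ref{part:generators}. Generators and Massey products}

As a first application, we complete the study of the degrees of indecomposable classes started in~\cite[Thm.~6.4]{AM}.

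\begin{theorem*}[Theorem~\ref{thm:degrees} and Corollary~\ref{coro:top}]
For $n, w \ge 2$, the ring $H^*(\Conf(n,w);\Z)$ has indecomposables in degree $d \ge 1$ if and only if $d = 1$ or
\[
d = \sum_{i=1}^m \big(w-1+k_i(p_i-1)\big) \qquad\text{and}\qquad n \ge \sum_{i=1}^m (w+1+k_i p_i)
\]
for some integers $m \ge 1$, $k_i \ge 0$ and $2 \le p_i \le (w+1)/2$. For $w \ge 3$ and $n \ge 2w+2$, the largest such degree is $\lfloor n(w-1)/(w+1) \rfloor$.
\end{theorem*}

As a second application, we show that one of these indecomposables is a Massey product.

\begin{theorem*}[Theorem~\ref{thm:formality}]
Let $w \ge 3$. The space $\Conf(n,w)$ is rationally formal for $n \le w+1$, and is not formal over any field for $n \ge w+3$.
\end{theorem*}

We do not decide formality for $n = w+2$, nor for $w = 2$.

\part{Heaps and the diagonal}
\label{part:heaps}

This part constructs the heap ring. We recall the cellular model and its diagonal in Section~\ref{sec:recollection}. We then define heaps and compute their products in Section~\ref{sec:heaps}.

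\section{Recollection on the cellular model and its diagonal}
\label{sec:recollection}

\subsection{The cellular model}

We fix $n, w \ge 1$. A \defn{partition} always means a set partition of $[n]$, whose elements are called \defn{letters}. The rank $\rk \pi$ of a partition $\pi$ is $n$ minus its number of blocks. We write $\pi \le \kappa$ when $\pi$ refines $\kappa$, and $\pi \vee \rho$ for the finest common coarsening of $\pi$ and $\rho$.

\begin{definition}
A \defn{tower} is a non-empty word of at most $w$ distinct letters. A \defn{symbol} is a sequence $t_1|\cdots|t_m$ of towers using each letter exactly once. Its \defn{shape} is the partition into the sets of letters of its towers. A \defn{face} of a symbol is obtained by replacing each tower by a sequence of subwords of which it is a shuffle.
\end{definition}

We label the faces of the permutahedron $\Perm(n)$ by ordered partitions, so that the outer normal cone of $A_1|\cdots|A_m$ consists of the vectors which are constant on each block and weakly increase from left to right. To each symbol $\nu$, we attach a copy of the face labeled by its underlying ordered partition. The faces of this copy correspond to the faces of $\nu$. Gluing accordingly yields a regular cell complex $\Cell(n,w)$, in which a symbol of shape $\pi$ has dimension $\rk \pi$.

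\begin{theorem}[\cite{AKM}]
The space $\Conf(n,w)$ is homotopy equivalent to $\Cell(n,w)$.
\end{theorem}

To handle signs, we work in the exterior algebra of $\Z^n$, with basis vectors $e_1, \dots, e_n$. For a partition $\pi$, choose a spanning tree on each block, and let $o_\pi$ be the exterior product of the vectors $e_j - e_i$ over the edges $ij$ of these trees. Up to sign, it does not depend on any choice. The generators $\pm o_\pi$ of $L_\pi := \Z\, o_\pi$ are the two orientations of any cell of shape $\pi$. An integral cellular cochain is thus a map $c$ which assigns to each symbol $\nu$ of shape $\pi$ an element $c(\nu) \in L_\pi$. We denote the cochain complex by $C$.

A cochain \defn{has shape} $\pi$ if it vanishes on the symbols of all other shapes. In this case, $\delta c$ is supported on the symbols $\nu$ whose shape is obtained from $\pi$ by merging two blocks $A$ and $B$, and
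\begin{equation}
\label{eq:delta}
(\delta c)(\nu) = (e_b - e_a) \wedge \big( c(\nu_{A|B}) - c(\nu_{B|A}) \big).
\end{equation}
Here $a \in A$ and $b \in B$ are arbitrary, and $\nu_{A|B}$ is the face of $\nu$ in which the tower on $A \cup B$ is replaced by its subword on $A$ followed by its subword on $B$.

\subsection{Translated braid arrangements}

The flats of the braid arrangement are the subspaces $\R^\pi$ of vectors which are constant on each block of a partition $\pi$. We fix a vector $v \in \R^n$ such that $\sum_{i \in I} v_i \ne \sum_{j \in J} v_j$ for all disjoint non-empty sets $I, J$ of the same size.

\begin{definition}[{\cite[Sect.~2.1]{DLPS}}]
A pair $(\pi,\rho)$ of partitions is a \defn{partition forest} if the bipartite multigraph on the blocks of $\pi$ and the blocks of $\rho$, with one edge per letter, has no cycle. Equivalently, $\rk(\pi \vee \rho) = \rk \pi + \rk \rho$.
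\end{definition}

Observe that $o_\pi \wedge o_\rho = \pm o_{\pi \vee \rho}$ if $(\pi,\rho)$ is a partition forest, and that $o_\pi \wedge o_\rho = 0$ otherwise.

\begin{proposition}[{\cite[Prop.~2.3]{DLPS}}]
\label{prop:flats}
The flats $\R^\pi$ and $\R^\rho + v$ meet if and only if $(\pi,\rho)$ is a partition forest. Their intersection is then a translate of $\R^{\pi \vee \rho}$.
\end{proposition}

For faces $F' \subseteq F$ of $\Perm(n)$, let $N_F(F')$ be the cone of vectors of $\R^n$ whose scalar product is maximized over $F$ at all points of $F'$. The following construction goes back to~\cite{FS}, and was developed in~\cite{MTTV, LA}. See~\cite[Sect.~4.1]{DLPS} for this formulation.

\begin{theorem}
\label{thm:diagonal}
The map $(x,y) \mapsto (x+y)/2$ has a continuous section $\triangle : \Perm(n) \to \Perm(n)^2$ with the following property. For each face $F$, the image $\triangle(F)$ is the union of the products $F' \times F''$ of faces of $F$ such that $\dim F' + \dim F'' = \dim F$ and $N_F(F')$ meets $N_F(F'') + v$.
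\end{theorem}

Since $\triangle(F) \subseteq F \times F$, we can apply $\triangle$ in each cell of $\Cell(n,w)$, and these maps agree on common faces. The resulting cellular map is homotopic to the thin diagonal by a linear homotopy inside the square of each cell. It therefore computes cup products, including those relative to subcomplexes. As $\triangle$ is a section of the averaging map, a product $F' \times F''$ oriented by $o'$ and $o''$ induces the orientation $o' \wedge o''$ on $F$. Hence
\begin{equation}
\label{eq:cup}
(c \smile c')(\nu) = \sum_{(s,t)} c(s) \wedge c'(t),
\end{equation}
where $(s,t)$ ranges over the pairs of faces of $\nu$ given by Theorem~\ref{thm:diagonal}.

These pairs depend on $v$, but we will not need to know them, by the following statement.

\begin{proposition}
\label{prop:local}
Let $c$ and $c'$ be cochains of shapes $\pi$ and $\rho$. Then $c \smile c'$ has shape $\pi \vee \rho$, and vanishes unless $(\pi,\rho)$ is a partition forest. Let moreover $\nu$ be a symbol of shape $\pi \vee \rho$. If $c$ takes the same value $a$ on all faces of $\nu$ of shape $\pi$, and $c'$ takes the same value $a'$ on all faces of $\nu$ of shape $\rho$, then $(c \smile c')(\nu) = a \wedge a'$.
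\end{proposition}

\begin{proof}
Let $\nu$ be a symbol of shape $\kappa \ge \pi \vee \rho$ with $\rk \kappa = \rk \pi + \rk \rho$. Consider the hyperplanes $x_i = x_j$ for $i, j$ in a common block of $\kappa$. The normal cones of the faces of $\nu$ of shape $\pi$ are the closed regions into which these hyperplanes cut $\R^\pi$, and similarly for $\rho$. By Proposition~\ref{prop:flats}, no pair of shapes $(\pi,\rho)$ appears in~\eqref{eq:cup} unless $(\pi,\rho)$ is a partition forest, which forces $\kappa = \pi \vee \rho$.

Assume that it is a partition forest. There is a point $x \in \R^\pi$ with $x - v \in \R^\rho$, and it is unique modulo $\R^\kappa$. If $x$ were on the boundary of a region, it would lie in $\R^{\pi'}$ for some $\pi < \pi' \le \kappa$. This is impossible, since $\rk \pi' + \rk \rho > \rk \kappa$ prevents $(\pi',\rho)$ from being a partition forest. The same argument applies to $x - v$. Hence exactly one pair of shapes $(\pi,\rho)$ appears in~\eqref{eq:cup}, and it contributes $a \wedge a'$.
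\end{proof}

\section{The heap ring}
\label{sec:heaps}

\subsection{Heaps}

Two disjoint sets of letters $A$ and $B$ \defn{pass} if $|A| + |B| \le w$, and \defn{clash} otherwise. The \defn{clash graph} of a partition has an edge for each pair of clashing blocks.

\begin{definition}
\label{def:heap}
Let $\Gamma$ be a graph on the blocks of a partition $\pi$. Two symbols of shape $\pi$ are \defn{$\Gamma$-equivalent} if they have the same towers, and any two towers joined in $\Gamma$ come in the same order in both. Equivalently, they are related by exchanges of consecutive towers which are not joined in $\Gamma$. A \defn{heap} of shape $\pi$ is an equivalence class for the clash graph of $\pi$.
\end{definition}

These are heaps of pieces in the sense of~\cite{Viennot}. We denote by $[H]$ the indicator function of a heap $H$, and by $[\nu]$ that of the heap of a symbol $\nu$. We also use Heaviside functions in the spirit of~\cite{VG}:
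\begin{itemize}
\item for two letters in the same block, $\theta_{ij}$ is $1$ if $i$ precedes $j$ in their tower, and $0$ otherwise,
\item for two distinct blocks, $h_{A,B}$ is $1$ if $A$ is to the left of $B$, and $0$ otherwise.
\end{itemize}
The functions which are constant on heaps are the polynomials in the $\theta_{ij}$ and in those $h_{A,B}$ for which $A$ and $B$ clash.

\begin{lemma}
\label{lem:restriction}
Let $K$ be a heap of shape $\kappa$, and let $\pi \le \kappa$. All faces of shape $\pi$ of all symbols of $K$ belong to a single heap, called the \defn{restriction} of $K$ to $\pi$.
\end{lemma}

\begin{proof}
The towers of these faces are subwords of the towers of $K$, so they are determined by $K$ and $\pi$. Two clashing blocks of $\pi$ lie in two distinct clashing blocks of $\kappa$, so their order is determined by $K$ as well.
\end{proof}

\subsection{The multiplication rule}

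Let $\HR_\pi$ be the group of cochains of shape $\pi$ which are constant on heaps, and let $\HR(n,w) := \bigoplus_\pi \HR_\pi$. Note that $\HR_\pi = 0$ if $\pi$ has a block of size more than $w$.

\begin{theorem}
\label{thm:product}
The elements of $\HR(n,w)$ are cocycles. For heaps $H, H'$ of shapes $\pi, \rho$, and for $o \in L_\pi$ and $o' \in L_\rho$, we have
\[
o\,[H] \smile o'\,[H'] = \sum_K (o \wedge o')\,[K],
\]
where $K$ ranges over the heaps of shape $\pi \vee \rho$ which restrict to $H$ and $H'$. This product vanishes unless $(\pi,\rho)$ is a partition forest.
\end{theorem}

\begin{proof}
In~\eqref{eq:delta}, the blocks $A$ and $B$ pass since their union carries a tower. Hence $\nu_{A|B}$ and $\nu_{B|A}$ are in the same heap, which proves the first claim. The product formula follows from Proposition~\ref{prop:local}, whose hypothesis holds by Lemma~\ref{lem:restriction}.
\end{proof}

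Since restrictions compose, $\HR(n,w)$ is an associative and graded commutative ring, which does not depend on $v$. We call it the \defn{heap ring}. To multiply two of its elements, one simply restricts the functions and takes the exterior product of the orientations.

\begin{example}
For $n = 5$ and $w = 3$, let $o = (e_2 - e_1) \wedge (e_4 - e_3)$ and $x = o\,[12|34|5]$. The tower $5$ passes the two others, which clash with each other. We have
\[
x \smile (e_5 - e_3)\,\theta_{35} = o \wedge (e_5 - e_3) \, \big( [12|345] + [12|354] \big).
\]
In contrast, $x \smile (e_3 - e_2)\,\theta_{23} = 0$ since it would require a tower of $4$ letters, and $x \smile (e_2 - e_1)\,\theta_{12} = 0$ since the two shapes do not form a partition forest.
\end{example}

\part{A presentation of the cohomology ring}
\label{part:presentation}

We now compute the kernel and the image of the ring morphism from the heap ring to the cohomology. The relations and the main theorem are stated in Section~\ref{sec:stars}, and the proof occupies Section~\ref{sec:straightening}.

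\section{Star relations}
\label{sec:stars}

\begin{definition}
\label{def:star}
A \defn{star} of a partition $\pi$ consists of a block $Z$ and a set $\NN$ of other blocks such that
\[
|Z| + |D| \le w \qquad\text{and}\qquad |Z| + |D| + |D'| > w
\]
for all $D \in \NN$ and all $D' \in \NN \ssm \{D\}$. Its graph $\Gamma$ is obtained by adding to the clash graph of $\pi$ the edges from $Z$ to the blocks of $\NN$. A \defn{star relation} is the coboundary $\delta U$ of a cochain $U$ of shape $\pi$ which is constant on $\Gamma$-equivalence classes. We denote by $\SR(n,w)$ the additive span of all star relations.
\end{definition}

The following lemma and~\eqref{eq:delta} make these relations explicit: they are signed sums of the heaps obtained by shuffling the tower on $Z$ with one of the towers of $\NN$.

\begin{lemma}
\label{lem:star}
With these notations, $\delta U$ belongs to $\HR(n,w)$, and it is supported on the shapes obtained from $\pi$ by merging $Z$ with a block of $\NN$.
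\end{lemma}

\begin{proof}
By~\eqref{eq:delta}, two blocks contribute to $\delta U$ only if they pass and are joined in $\Gamma$. They are thus $Z$ and some $D \in \NN$. Consider a symbol $\nu$ with a tower on $Z \cup D$, and exchange two consecutive towers of $\nu$ which pass. If neither is on $Z \cup D$, they are not joined in $\Gamma$. Otherwise, the other one is on a block $G$ with $|Z| + |D| + |G| \le w$. Then $G \notin \NN$, so $G$ is joined neither to $Z$ nor to $D$. In both cases, the $\Gamma$-equivalence classes of $\nu_{Z|D}$ and $\nu_{D|Z}$ are unchanged, and so is $(\delta U)(\nu)$.
\end{proof}

\begin{example}
For $n = 3$ and $w = 2$, take $Z = \{2\}$ and $\NN = \{\{1\},\{3\}\}$, and let $U$ be the indicator function of $1|2|3$. The star relation is
\[
(e_2 - e_1) \big( [12|3] + [21|3] \big) + (e_3 - e_2) \big( [1|23] + [1|32] \big).
\]
For $n \le w$, no two blocks clash and $\NN$ has at most one element. The star relations then say that the sum of all shuffles of two towers vanishes.
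\end{example}

\begin{theorem}
\label{thm:main}
For all $n, w \ge 1$, the morphism of graded rings $\HR(n,w) \to H^*(\Conf(n,w);\Z)$ is surjective, and its kernel is $\SR(n,w)$.
\end{theorem}

\section{Straightening}
\label{sec:straightening}

The splitting of Section~\ref{subsec:wheels} and the critical cells of Section~\ref{subsec:critical} are, up to conventions, those of~\cite{AKM, AM}. We give full proofs, since we need to control leading terms in Section~\ref{subsec:law}.

\subsection{Wheels}
\label{subsec:wheels}

A \defn{wheel} is a tower starting with its smallest letter. A \defn{wheel system} is a set $\W$ of wheels using each letter exactly once. We denote by $V_\W$ the function on symbols which is $1$ if each wheel of $\W$ is a subword of a tower, and $0$ otherwise. The next lemma is the multilinear case of~\cite{Radford}.

\begin{lemma}
\label{lem:wheels}
Let $\pi$ be a partition with blocks of size at most $w$. The functions $V_\W$, for the wheel systems $\W$ whose shape refines $\pi$, form a basis of the integer functions of the choice of a tower on each block of $\pi$.
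\end{lemma}

\begin{proof}
We can work on a single block. Cutting a word before each of its left-to-right minima gives a bijection from words to sets of wheels. The word is the lexicographically largest shuffle of its wheels, so the change of basis is unitriangular.
\end{proof}

Fix a wheel system $\W$. We identify a set $B$ of wheels with its set of letters, so that $|B|$ is its number of letters, and we write $\#B$ for its number of wheels. A \defn{grouping} of $\W$ is an ordered partition $s = B_1|\cdots|B_m$ of the set $\W$ with $|B_i| \le w$ for all $i$. If $\pi$ is the corresponding partition of $[n]$, we let $\langle s \rangle$ be the cochain equal to $o_\pi V_\W$ on the symbols with underlying ordered partition $s$, and to $0$ elsewhere. By~\eqref{eq:delta},
\begin{equation}
\label{eq:bar}
\delta \langle B_1|\cdots|B_m \rangle = \sum_j \pm \langle B_1|\cdots|B_j \cup B_{j+1}|\cdots|B_m \rangle,
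\end{equation}
where $j$ ranges over the indices such that $B_j$ and $B_{j+1}$ pass. Hence, the cochains $\langle s \rangle$ span a subcomplex $C_\W$, and Lemma~\ref{lem:wheels} gives $C = \bigoplus_\W C_\W$.

For a graph $\Gamma$ on the blocks of $s$, let $\langle s \rangle_\Gamma$ be the sum of $\langle s' \rangle$ over the reorderings $s'$ of $s$ which preserve the order along each edge of $\Gamma$. When $\Gamma$ is the clash graph, we write $\langle\!\langle s \rangle\!\rangle$ instead. By Lemma~\ref{lem:wheels} again, the distinct cochains $\langle\!\langle s \rangle\!\rangle$, over all groupings of all wheel systems, form a basis of $\HR(n,w)$.

\subsection{Critical groupings}
\label{subsec:critical}

We order the wheels of $\W$ by increasing length, breaking ties arbitrarily. From now on, the minimum of a set of wheels refers to this order. The \defn{reading word} of a grouping lists its blocks from left to right, each in increasing order. We compare two groupings lexicographically by their reading words, and in case of equality lexicographically by their sequences $(\#B_1, \#B_2, \dots)$. The \defn{leading term} of a non-zero element of $C_\W$ is its largest grouping.

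A \defn{$\Gamma$-jump} of $s$ is a pair of blocks $(B_j, B_k)$ with $j < k$ and $\min B_j < \min B_k$, such that $B_k$ is joined in $\Gamma$ to none of $B_j, \dots, B_{k-1}$. When $\Gamma$ is the clash graph, we just call it a \defn{jump}. The following is the normal form of~\cite{AK}.

\begin{lemma}
\label{lem:jump}
The leading term of $\langle s \rangle_\Gamma$ is $s$ if and only if $s$ has no $\Gamma$-jump. All its other terms then have a strictly smaller reading word.
\end{lemma}

\begin{proof}
A reordering of $s$ which first differs from $s$ at position $j$ has there a block $B_k$ with $k > j$. Such a reordering appears in $\langle s \rangle_\Gamma$ precisely when $B_k$ is joined to none of $B_j, \dots, B_{k-1}$. Its reading word is larger than that of $s$ if $\min B_k > \min B_j$, and smaller otherwise.
\end{proof}

\begin{definition}
Reading a grouping from left to right, we say that $B_i$ is a \defn{follower} if $B_{i-1} = \{\ell\}$ is a single wheel, $B_{i-1}$ is not a follower, $\ell < \min B_i$, and $B_{i-1}$ clashes with $B_i$. We then call $\ell$ the \defn{leader} of $B_i$. A grouping, or a prefix of a grouping, is \defn{critical} if each block which is not a follower is a single wheel, and any two consecutive such blocks are in decreasing order.
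\end{definition}

\begin{lemma}
\label{lem:critical}
Let $B_j, B_{j+1}$ be consecutive blocks of a critical prefix.
\begin{enumerate}[(i)]
\item If $B_j$ and $B_{j+1}$ pass, then $\min B_{j+1} < \min B_j$.
\item If another block $G$ passes both $B_j$ and $B_{j+1}$, and $\min G < \min B_{j+1}$, then $\min G < \min B_j$.
\end{enumerate}
In particular, a critical prefix has no jump.
\end{lemma}

\begin{proof}
Observe that if a block $G$ passes a follower $B$ with leader $\ell$, then $\min G < \ell < \min B$. Indeed, we would otherwise have $|G| \ge |\ell|$, so that $G$ would clash with $B$. This proves both claims when $B_j$ is a follower. When $B_{j+1}$ is a follower, it proves (ii), and (i) is void. When neither is a follower, both claims hold since $\min B_{j+1} < \min B_j$. Finally, if $B_k$ passes $B_j, \dots, B_{k-1}$, then (i) and repeated applications of (ii) give $\min B_k < \min B_j$.
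\end{proof}

Consider now a grouping $s$ which is not critical, and let $i$ be minimal such that $B_1|\cdots|B_i$ is not critical. Then $B_i$ is not a follower, and there are two cases.
\begin{itemize}
\item We call $s$ \defn{short} if $i > 1$ and $B_{i-1} = \{\ell\}$ is not a follower and satisfies $\ell < \min B_i$. Then $B_{i-1}$ and $B_i$ pass, and we let $s^+$ be obtained by merging them.
\item Otherwise, we call $s$ \defn{long}. Then $\#B_i \ge 2$ and, setting $c = \min B_i$, the prefix $B_1|\cdots|B_{i-1}|\{c\}$ is critical and does not end with a follower. We let $s^-$ be obtained by replacing $B_i$ by $\{c\} \,|\, B_i \ssm \{c\}$.
\end{itemize}
In the first case, $s^+$ is long and stops being critical at the merged block. In the second case, $s^-$ is short and stops being critical at $B_i \ssm \{c\}$. We thus have inverse bijections between short and long groupings.

\begin{lemma}
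\label{lem:short}
If $s$ is short, the leading term of $\delta \langle s \rangle$ is $s^+$, with coefficient $\pm 1$.
\end{lemma}

\begin{proof}
In~\eqref{eq:bar}, merging $B_j$ and $B_{j+1}$ weakly decreases the reading word, and preserves it if and only if $\max B_j < \min B_{j+1}$. Among the terms which preserve it, the largest is given by the smallest $j$. The index $j = i-1$ gives $s^+$ and preserves the reading word, while no smaller index does by Lemma~\ref{lem:critical}\,(i).
\end{proof}

\begin{proposition}
\label{prop:basis}
The classes of the cocycles $\langle\!\langle s \rangle\!\rangle$, for the critical groupings $s$ of all wheel systems, form a basis of $H^*(\Conf(n,w);\Z)$.
\end{proposition}

\begin{proof}
Consider the cochains $\langle s \rangle$ and $\delta \langle s \rangle$ for $s$ short, and $\langle\!\langle s \rangle\!\rangle$ for $s$ critical. By Lemmas~\ref{lem:jump}, \ref{lem:critical} and~\ref{lem:short}, each grouping of $\W$ is the leading term of exactly one of them, with coefficient $\pm 1$. They thus form a basis of $C_\W$. The first two families span an acyclic subcomplex, and the third consists of cocycles.
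\end{proof}

\subsection{The straightening law}
\label{subsec:law}

It remains to rewrite the other elements of the heap ring using star relations only.

\begin{proposition}
\label{prop:straightening}
Let $s$ be a grouping of $\W$ which has no jump and is not critical. Then there is a star relation in $C_\W$ with leading term $s$, with coefficient $\pm 1$.
\end{proposition}

\begin{proof}
A short grouping has the jump $(B_{i-1}, B_i)$, so $s$ is long. Let $B = B_i$ be the block which is split in $s^-$, and set $c = \min B$ and $Z = B \ssm \{c\}$. Let $\NN$ consist of $\{c\}$ and of the blocks $D \ne B$ of $s$ such that
\[
D \text{ passes } Z, \qquad D \text{ clashes with } B, \qquad\text{and}\qquad \min D > c.
\]
If $D$ is such a block and $D' \in \NN \ssm \{D\}$, then $|D'| \ge |c|$, so that $|Z| + |D| + |D'| \ge |B| + |D| > w$. Hence $(Z,\NN)$ is a star. Let $\Gamma$ be its graph.

We claim that $s^-$ has no $\Gamma$-jump. Suppose that $(G,G')$ is one. The prefix of $s^-$ ending with $\{c\}$ is critical, so it does not contain $G'$ by Lemma~\ref{lem:critical}. Moreover $G' \ne Z$, since $Z$ is joined to the preceding block $\{c\}$. Thus $G'$ is to the right of $Z$. As $s$ has no jump, $G$ is not to the right of $Z$. Therefore $G'$ passes $Z$ and all the blocks between $Z$ and $G'$, and $G' \notin \NN$. We distinguish two cases.
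\begin{itemize}
\item If $\min G' > c$, then $G'$ passes $B$ by definition of $\NN$. Hence $(B,G')$ is a jump of $s$, a contradiction.
\item If $\min G' < c$, then $\min G < c$, so $G$ is to the left of $\{c\}$. The block $G'$ passes all the blocks from $G$ to $\{c\}$. Repeated applications of Lemma~\ref{lem:critical}\,(ii) give $\min G' < \min G$, again a contradiction.
\end{itemize}

By Lemma~\ref{lem:jump}, the cochain $U = \langle s^- \rangle_\Gamma$ is the sum of $\langle s^- \rangle$ and of terms with strictly smaller reading words. As $\delta$ does not increase reading words, Lemma~\ref{lem:short} shows that the star relation $\delta U$ has leading term $s$, with coefficient $\pm 1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:jump}, the cochains $\langle\!\langle s \rangle\!\rangle$ for the groupings $s$ with no jump form a basis of $\HR(n,w) \cap C_\W$, and $\langle\!\langle s \rangle\!\rangle$ has leading term $s$. If $s$ is not critical, Lemma~\ref{lem:star} and Proposition~\ref{prop:straightening} express $\langle\!\langle s \rangle\!\rangle$ modulo $\SR(n,w)$ in terms of basis elements with smaller leading terms. By induction, $\HR(n,w)/\SR(n,w)$ is spanned by the $\langle\!\langle s \rangle\!\rangle$ with $s$ critical. Star relations are coboundaries, so this quotient maps to the cohomology. By Proposition~\ref{prop:basis}, it sends this spanning family to a basis, so it is an isomorphism.
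\end{proof}

\begin{remark}
To compute the product of two basis elements, one applies Theorem~\ref{thm:product}, expands the result by Lemma~\ref{lem:wheels}, and removes the non-critical leading terms by Proposition~\ref{prop:straightening}. Since the cohomology is free, the presentation remains valid over any commutative ring of coefficients.
\end{remark}

\part{Generators and Massey products}
\label{part:generators}

This last part gives two applications of the presentation. We find the degrees of the indecomposables in Section~\ref{sec:indecomposables}, and use them to detect a Massey product in Section~\ref{sec:Massey}.

\section{Indecomposables}
\label{sec:indecomposables}

An element of a graded ring is \defn{decomposable} if it is a sum of products of two elements of positive degree, and \defn{indecomposable} otherwise. We assume that $n, w \ge 2$.

\begin{theorem}
\label{thm:degrees}
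The ring $H^*(\Conf(n,w);\Z)$ has indecomposables in degree $d \ge 1$ if and only if $d = 1$ or
\[
d = \sum_{i=1}^m \big(w-1+k_i(p_i-1)\big) \qquad\text{and}\qquad n \ge \sum_{i=1}^m (w+1+k_i p_i)
\]
for some integers $m \ge 1$, $k_i \ge 0$ and $2 \le p_i \le (w+1)/2$.
\end{theorem}

These numbers come from the following families of blocks.

\begin{definition}
For $2 \le p \le (w+1)/2$ and $k \ge 0$, a \defn{cluster} of type $(p,k)$ consists of one block of size $w+1-p$, called its \defn{head}, and $k+1$ other blocks of size $p$. A partition is \defn{clustered} if its non-singleton blocks can be divided into one or more clusters. A pair of blocks $A, B$ is \defn{tight} if $|A| + |B| = w+1$.
\end{definition}

A cluster of type $(p,k)$ has $w+1+kp$ letters, and contributes $w-1+k(p-1)$ to the rank. Clusters only exist for $w \ge 3$, and their blocks have sizes between $2$ and $w-1$.

\subsection{Decomposable shapes}

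The group $\HR_\pi$ is spanned by the \defn{monomials}
\[
o_\pi \, V \prod_{(A,B) \in M} h_{A,B},
\]
where $V$ is the indicator function of a choice of a tower on each block of $\pi$, and $M$ is a set of ordered pairs of clashing blocks.

\begin{proposition}
\label{prop:upper}
Let $\pi$ be a partition of rank at least $2$ such that $\HR_\pi$ contains an indecomposable element of $\HR(n,w)$. Then either $\pi$ is clustered, or $n > w$ and the only non-singleton block of $\pi$ has size $w$.
\end{proposition}

\begin{proof}
We first observe that a monomial is decomposable if some block $A$ with $|A| \ge 2$ belongs to no tight pair of $M$. Indeed, let $a_1 \cdots a_r$ be its tower. Let $\pi_1$ be obtained from $\pi$ by removing $a_r$ from $A$, and let $\pi_2$ have $\{a_{r-1}, a_r\}$ as its only non-singleton block. All pairs of $M$ still clash when $A$ is replaced by $A \ssm \{a_r\}$. By Theorem~\ref{thm:product}, our monomial is the product of an element of $\HR_{\pi_1}$ with $(e_{a_r} - e_{a_{r-1}})\,\theta_{a_{r-1} a_r} \in \HR_{\pi_2}$.

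Assume that $\pi$ has a block $T$ of size $w$. If $n = w$, the preceding observation applies to all monomials. If $\pi$ has another non-singleton block, let $\pi_1$ have $T$ as its only non-singleton block, and let $\pi_2$ be obtained from $\pi$ by breaking $T$ into singletons. Since $T$ clashes with every singleton, the functions $h_{T,B}$ and $h_{B,T}$ are restrictions of functions on heaps of shape $\pi_1$. The other factors $h_{A,B}$ come from $\pi_2$, and $V$ factors accordingly. So all monomials are again decomposable. This leaves the second case of the statement.

Assume now that all blocks have size less than $w$. Call a block \emph{heavy} if its size exceeds $w/2$, and \emph{light} otherwise. Heavy blocks clash with each other, and light blocks pass each other. Besides its towers, a heap is therefore given by a linear order on the heavy blocks and, for each light block $A$, a position among the heavy blocks which clash with $A$. Once the linear order is fixed, the indicator function of this position is a difference of two functions among $0$, $1$ and the $h_{A,B}$. Hence $\HR_\pi$ is spanned by monomials in which each light block belongs to at most one pair of $M$.

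One of these monomials is indecomposable, so each non-singleton block belongs to a tight pair of its set $M$. No tight pair contains a singleton, as no block has size $w$. For $2 \le p < (w+1)/2$, each block of size $p$ is thus paired with exactly one block of size $w+1-p$, and each block of size $w+1-p$ with at least one block of size $p$. This divides them into clusters. Finally, the blocks of size $(w+1)/2$ can only form tight pairs with each other. If there are any, there are at least two, and they form one more cluster.
\end{proof}

\subsection{Detecting indecomposables}

Let $\pi$ be clustered, with clusters $(Q_i; P_{i,0}, \dots, P_{i,k_i})$ for $i \in [m]$, where $Q_i$ is the head. Let $\W$ be the wheel system formed by the increasing words on the blocks of $\pi$, and set
\[
\gamma_\pi := o_\pi \, V_\W \prod_{i=2}^m h_{Q_1,Q_i} \prod_{i=1}^m \prod_{j=0}^{k_i} h_{Q_i,P_{i,j}}.
\]
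This cochain belongs to $\HR_\pi$, since all the pairs involved clash. The next proof uses the pairing between Lie monomials and graphs of~\cite{SW}.

\begin{proposition}
\label{prop:lower}
There is a linear form $\varphi : H^{\rk \pi}(\Conf(n,w);\Z) \to \Z$ which vanishes on decomposable classes and satisfies $\varphi(\gamma_\pi) = 1$.
\end{proposition}

\begin{proof}
Regard the blocks of $\pi$ as non-commuting variables, with $[X,Y] = XY - YX$. Consider the iterated commutators
\[
\Lambda_i := [\cdots[[Q_i, P_{i,0}], P_{i,1}], \dots, P_{i,k_i}] \qquad\text{and}\qquad \Lambda := [\cdots[\Lambda_1, \Lambda_2], \dots, \Lambda_m].
\]
Multiplying $\Lambda$ on the right by the singleton blocks in any order gives a combination $\sum_s \lambda_s \, s$ of orderings of the blocks of $\pi$. These orderings are the groupings of $\W$ of smallest degree. Set $\varphi(\langle s \rangle) := \lambda_s$ for them, and let $\varphi$ vanish on all other groupings of all wheel systems. There is no non-zero coboundary in the smallest degree of $C_\W$, so $\varphi$ is defined on cohomology. It vanishes on cochains of shape other than $\pi$.

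Let $V$ be any function of the towers, and let $a(V)$ be the coefficient of $V_\W$ in $V$. For a set $M$ of ordered pairs of non-singleton blocks, we have
\begin{equation}
\label{eq:pairing}
\varphi\Big(o_\pi \, V \prod_{(A,B) \in M} h_{A,B}\Big) = a(V) \sum_s \lambda_s \prod_{(A,B) \in M} h_{A,B}(s).
\end{equation}
A term of $\Lambda$ is obtained by choosing, for each bracket, whether to exchange its two sides. The order of two blocks only depends on the choice made at the bracket which \emph{separates} them, that is, which has one of them on each side. Hence~\eqref{eq:pairing} vanishes as soon as some bracket separates no pair of $M$. For $\gamma_\pi$, each bracket separates exactly one pair, and only the term with no exchange survives. Thus $\varphi(\gamma_\pi) = 1$.

By Theorems~\ref{thm:product} and~\ref{thm:main}, it remains to show that $\varphi$ vanishes on $\HR_{\pi_1} \smile \HR_{\pi_2}$ for each partition forest $(\pi_1,\pi_2)$ with $\pi_1 \vee \pi_2 = \pi$ and positive ranks. This product is spanned by cochains as in~\eqref{eq:pairing} in which each pair $(A,B) \in M$ is \emph{visible} in $\pi_1$ or in $\pi_2$, meaning that $A$ and $B$ contain two clashing blocks of that partition. Suppose that each bracket separates a pair of such a set $M$.

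Two blocks of the same cluster clash only if they form a tight pair. The brackets of $\Lambda_i$ thus show that each cluster is connected by tight pairs of $M$. A tight pair is visible in $\pi_1$ only if both its blocks are blocks of $\pi_1$, and similarly for $\pi_2$. Moreover, since $(\pi_1,\pi_2)$ is a partition forest, a block of $\pi$ which is a block of one of these two partitions is broken into singletons in the other. It follows that each cluster consists either of blocks of $\pi_1$, or of blocks of $\pi_2$. Both kinds occur, as both ranks are positive.

The outer brackets of $\Lambda$ show that $M$ connects all clusters. Some pair of $M$ therefore joins a block of $\pi_1$ to a block of $\pi_2$. In each of these two partitions, one block of the pair is broken into singletons, while the other has size at most $w-1$. So this pair is not visible, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:degrees}]
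Listing in decreasing order the wheels $12, 3, \dots, n$ gives a critical grouping of degree $1$, so $H^1 \ne 0$. The other degrees in the statement are the ranks of the clustered partitions, and they contain indecomposables by Proposition~\ref{prop:lower}. Conversely, by Theorem~\ref{thm:main} and Proposition~\ref{prop:upper}, a degree $d \ge 2$ with indecomposables is the rank of a clustered partition, or satisfies $d = w-1$ with $n > w$. In the latter case $w \ge 3$, and $d$ is also obtained from a single cluster of type $(2,0)$.
\end{proof}

\begin{corollary}
\label{coro:top}
For $w \ge 3$ and $n \ge 2w+2$, the largest degree of an indecomposable class of $H^*(\Conf(n,w);\Z)$ is $\lfloor n(w-1)/(w+1) \rfloor$.
\end{corollary}

\begin{proof}
The blocks of a cluster have average size at most $(w+1)/2$. A clustered partition thus has at least $\lceil 2n/(w+1) \rceil$ blocks, which gives the upper bound. To reach it, write $n = m(w+1) + r$ with $m \ge 2$ and $0 \le r \le w$, and start from $m$ clusters with two blocks each. Put the remaining letters in one block if $1 \le r \le (w+1)/2$, and in two blocks of sizes $\lfloor r/2 \rfloor$ and $\lceil r/2 \rceil$ if $r > (w+1)/2$. Each new block of size $p \ge 2$ is added to a different cluster, chosen of type $(p,0)$.
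\end{proof}

\begin{example}
The degrees above $w-2$ need not form an interval. For $n = 16$ and $w = 7$, the ring needs generators exactly in degrees $1$, $6$, $7$, $8$, $9$, $10$ and $12$.
\end{example}

\section{Massey products}
\label{sec:Massey}

Recall that in a formal space, every triple Massey product which is defined contains zero~\cite{DGMS}. The computation below follows W.~Massey's use of disjoint supports for higher linking numbers~\cite{Massey}.

\begin{proposition}
\label{prop:Massey}
For $w \ge 3$ and $n \ge w+3$, there are classes $\alpha, \beta \in H^1$ and $\xi \in H^{w-1}$ of $\Conf(n,w)$ whose Massey product $\langle \alpha, \xi, \beta \rangle$ is defined and does not contain zero, over $\Z$ or over any field.
\end{proposition}

\begin{proof}
We describe a shape by its non-singleton blocks. Let $Z := \{5, \dots, w+3\}$, so that $|Z| = w-1$. We write $Z3$ for $Z \cup \{3\}$, and so on. Let $o_Z$ be an orientation of the shape $\{Z\}$, and let $\theta_Z$ be the product of the $\theta_{ij}$ for $i < j$ in $Z$. Consider the elements of $\HR(n,w)$ given by
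\begin{align*}
\alpha & := (e_2 - e_1)\,\theta_{12}, & \xi_3 & := (e_3 - e_5) \wedge o_Z \; \theta_Z \, h_{Z3,1} \, h_{Z3,4}, \\
\beta & := (e_4 - e_3)\,\theta_{34}, & \xi_4 & := (e_4 - e_5) \wedge o_Z \; \theta_Z \, h_{Z4,1} \, h_{Z4,3},
\end{align*}
where $\alpha$, $\beta$, $\xi_3$ and $\xi_4$ have shapes $\{12\}$, $\{34\}$, $\{Z3\}$ and $\{Z4\}$. Set $\xi := \xi_3 + \xi_4$, and consider the cochain of shape $\{12, Z\}$ given by
\[
U := (e_2 - e_1) \wedge o_Z \; \theta_{12} \, \theta_Z \, h_{Z,12} \, h_{Z,3} \, h_{Z,4}.
\]
By~\eqref{eq:delta} and Theorem~\ref{thm:product}, we have $\delta U = -\alpha \smile \xi$.

Let $\pi$ be the shape $\{Z, 12, 34\}$, which has a single cluster, of type $(2,1)$ and with head $Z$. A symbol of shape $\pi$ has two faces of shape $\{12, Z\}$, and $U$ takes the same value on both. Proposition~\ref{prop:local} thus gives
\[
U \smile \beta = \pm\, o_\pi \, \theta_{12} \, \theta_{34} \, \theta_Z \, h_{Z,12} \, h_{Z,34} = \pm \gamma_\pi.
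\]

The product~\eqref{eq:cup} need not be associative, so we must justify that this class lies in the Massey product. In $X := \Cell(n,w)$, let $X_1$ be the subcomplex of symbols with no tower containing $Z3$ or $Z4$, and let $X_2$ be the subcomplex of symbols with no tower containing both $3$ and $4$. Then $X = X_1 \cup X_2$, since $|Z| + 2 > w$. The cochain $\xi$ vanishes on $X_1$, and $\beta$ vanishes on $X_2$. The restriction of $U$ to $X_1$ is thus a cocycle, whose class $u \in H^*(X_1)$ is sent to $-\alpha\xi \in H^*(X,X_1)$ by the connecting morphism.

We now pass to the associative algebra of simplicial cochains on the barycentric subdivision of $X$. Choose cocycles $\bar\alpha$, $\bar\xi$ and $\bar\beta$ representing $\alpha \in H^*(X)$, $\xi \in H^*(X,X_1)$ and $\beta \in H^*(X,X_2)$. We have $\bar\xi\bar\beta = 0$, since each simplex lies in $X_1$ or in $X_2$. Extend a representative of $u$ to a cochain $\bar u$ on $X$. After correcting it by a cochain vanishing on $X_1$, we can assume that $\delta \bar u = -\bar\alpha\bar\xi$. Hence $\langle \alpha, \xi, \beta \rangle$ is defined, and contains the class of $\bar u \bar\beta$ up to sign.

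Both $\bar u \bar\beta$ and $U \smile \beta$ are cocycles vanishing on $X_2$. The excision isomorphism $H^*(X,X_2) \cong H^*(X_1, X_1 \cap X_2)$ sends both their classes to the product of $u$ with the restriction of $\beta$. They are thus equal, and $\langle \alpha, \xi, \beta \rangle$ contains $\pm\gamma_\pi$. Any two elements of this Massey product differ by a decomposable class. By Proposition~\ref{prop:lower}, the form $\varphi$ takes the value $\pm 1$ on all of them, so none is zero. Since the cohomology is free, the same holds over any field.
\end{proof}

\begin{theorem}
\label{thm:formality}
Let $w \ge 3$. The space $\Conf(n,w)$ is rationally formal for $n \le w+1$, and is not formal over any field for $n \ge w+3$.
\end{theorem}

\begin{proof}
The second claim follows from Proposition~\ref{prop:Massey}. For $n \le w$, the complex $\Cell(n,w)$ is a model of the configuration space of $n$ points in the plane, which is formal~\cite{Arnold, Brieskorn}.

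Let $n = w+1$. Then $\Cell(n,w)$ is the $(w-1)$-skeleton of $\Cell(n,n)$. By formality of the latter, the inclusion has a rational commutative model $A \to B$, where $A$ is the cohomology of $\Cell(n,n)$ with zero differential and $B^0 = \Q$. In cohomology, this map is bijective in degrees less than $w-1$ and injective in degree $w-1$, and $B$ has no cohomology in higher degrees. Let $J$ be the sum of $B^{\ge w}$ and of a complement of the cocycles in $B^{w-1}$. It is an acyclic differential ideal, and we obtain a morphism $A/A^{\ge w} \to B/J$. Choose cocycles of degree $w-1$ giving a basis of its cokernel in cohomology. Their products with elements of positive degree vanish in $B/J$. Adjoining them to $A/A^{\ge w}$ therefore yields a quasi-isomorphism to $B/J$ from an algebra with zero differential.
\end{proof}

\end{document}
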